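\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Gr}{{\textstyle\int}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sign}{sign}

\begin{document}

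\title[Higher signatures from strata and links]
{Higher signatures on Witt spaces and the fundamental groups of strata and links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known forms of the stratified Novikov conjecture concern the image of the
$L$-class of a Witt space $X$ in the homology of $B\pi_1X$. We replace $B\pi_1X$
by a finer space $\fB X$, built from the fundamental groups of all strata and
homotopy links. The image of the $L$-class in $H_*(\fB X;\bbQ)$ is shown to be a
stratified homotopy invariant when an assembly map is rationally injective, and
this injectivity follows from the Farrell--Jones conjecture for the groups
involved. Conversely, a cohomology class which gives an invariant for all Witt
spaces mapping to $X$ must come from $\fB X$. The invariance theorem holds in
any depth and for all self-dual complexes of sheaves. It implies, for example,
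that the entire $L$-class of a projective toric variety is a stratified homotopy
invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact oriented Witt space of dimension $n$, with homology
$L$-class $L_*(X)$ and fundamental group $\Gamma$. Albin, Leichtnam, Mazzeo and
Piazza \cite{ALMP} proved that the image of $L_*(X)$ in $H_*(B\Gamma;\bbQ)$ is a
stratified homotopy invariant, provided that $K_*(B\Gamma)\to K_*(C^*_r\Gamma)$
is rationally injective. They later extended this to Cheeger spaces
\cite{ALMP2}. On the topological side, Friedman and McClure \cite{FM}
constructed a stratified homotopy invariant symmetric signature, and Banagl,
Laures and McClure \cite{BLM} obtained the theorem for IP-spaces from rational
injectivity of the assembly map in $L$-theory. All these results concern
cohomology classes pulled back from $B\Gamma$. For simply connected $X$ they
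retain only the signature.

A stratified homotopy equivalence preserves many groups besides $\Gamma$. Our
aim is to find the higher signatures that belong to them. Triangulate $X$ so
that the skeleta of the stratification are full subcomplexes. Let $U_i$ be the
union of the open stars of the vertices lying in strata of dimension $i$, and
put $U_I=\bigcap_{i\in I}U_i$. Then $U_i$ retracts onto the $i$-dimensional
strata, while the $U_I$ with $|I|\ge2$ are models for the total spaces of the
iterated homotopy links. We call the fundamental groups of the components of
$U_I$ the \emph{stratum groups} if $|I|=1$, and the \emph{link groups} if
$|I|\geq2$. The space $X$ is the homotopy colimit of the $U_I$. Replacing every
component of every $U_I$ by the classifying space of its fundamental group gives
a map
\[
r:X\longrightarrow \fB X,
\]
through which $X\to B\Gamma$ factors. The same diagram of groups has an
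$L$-spectrum, and an assembly map $A_X$ defined on the $L$-homology of $\fB X$.

Call $\alpha\in H^j(X;\bbQ)$ \emph{universally invariant} if
\[
\langle h^*\alpha,L_j(Y)\rangle=\langle f^*h^*\alpha,L_j(Y')\rangle
\]
for every orientation preserving stratified homotopy equivalence $f:Y'\to Y$ of
Witt spaces and every map $h:Y\to X$ that sends strata into strata. Here, as
throughout the paper, the regular part of a space may be subdivided by strata of
codimension one.

\begin{theorem}\label{thm:main}
Suppose that $A_X$ is rationally injective. This holds if the stratum groups and
link groups of $X$ satisfy the $L$-theoretic Farrell--Jones conjecture. Then
\[
r_*f_*L_*(X')=r_*L_*(X)\quad\text{in }H_*(\fB X;\bbQ)
\]
for every orientation preserving stratified homotopy equivalence $f:X'\to X$ of
Witt spaces. Moreover, a class in $H^*(X;\bbQ)$ is universally invariant if and
only if it is pulled back from $\fB X$.
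\end{theorem}

The groups may have torsion, and the homomorphisms between them need not be
injective. In more detail, we establish the following.
\begin{enumerate}
\item Every self-dual constructible complex on $X$ has a symmetric signature in
the $L$-theory of the diagram of stratum and link groups, and this signature is
a stratified homotopy invariant.
\item With no hypothesis on the groups, the variation of $r_*L_j$ is a component
of an element in the kernel of the assembly map. This applies to Cheeger spaces
as well as to Witt spaces.
\item The map $A_X$ is rationally injective if the assembly map for the family
of finite subgroups is rationally bijective for the link groups and rationally
injective for the stratum groups.
\item With no hypothesis on the groups, universally invariant classes come from
$\fB X$.
\item For the classes that come from $B\Gamma$, the classical Novikov conjecture
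for $\Gamma$ is the only hypothesis needed.
\item The whole $L$-class of a projective toric variety is a stratified homotopy
invariant, although these varieties are simply connected.
\end{enumerate}
We do not remove the hypothesis on $A_X$. Doing so, even for simply connected
$X$, would prove the classical Novikov conjecture; see Section~\ref{sec:epi}.

Item (5) contains the theorem of \cite{ALMP}. It is close to what follows from
\cite{FM,BLM}, and we claim no novelty for it. Its weaker hypothesis is of some
interest, since a counterexample to rational injectivity of the reduced
$C^*$-algebraic assembly map has been announced \cite{OA}. For isolated
singularities, the invariance in Theorem~\ref{thm:main} amounts to the relative
Novikov conjecture for manifolds with boundary, studied in \cite{DG,DTXY}. For
manifolds the converse is classical; see \cite{Da}. The idea that the groups of
strata and homotopy links govern stratified rigidity comes from stratified
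surgery, for which see Weinberger's book \cite{We}. To our knowledge, items
(1)--(4) and (6) are new for singular strata of positive dimension. The algebra
that we use descends from Quinn's homology with stratified coefficients
\cite{Qu}, Ranicki's simplicial $L$-theory \cite{Ra} and its sheaf-theoretic
form due to Woolf \cite{Wo}.

\section{Stratified spaces and their classifying spaces}\label{sec:geo}

\subsection{Conventions}
A \emph{stratified space} is a compact polyhedron $X$ with a locally cone-like
filtration by subpolyhedra $X^0\subset\dots\subset X^n=X$ as in \cite{GM}, such
that $X_\reg=X\setminus X^{n-2}$ is a dense $n$-manifold. We do not require
$X^{n-1}=X^{n-2}$. The \emph{strata} are the components of the manifolds
$X^i\setminus X^{i-1}$. Smoothly stratified pseudomanifolds are examples
\cite{Go}. A \emph{Witt space} is a stratified space whose underlying polyhedron
satisfies Siegel's condition \cite{Si}. A \emph{stratified homotopy equivalence}
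is a homotopy equivalence for which the map, its inverse and the two homotopies
all preserve the dimension of the stratum through each point. We use the same
term for open subsets of stratified spaces and for their covering spaces.

A \emph{labelling} assigns to each stratum a number in $\{0,\dots,m\}$ in such a
way that, if $X_i$ is the union of the strata with label $i$, each
$X_0\cup\dots\cup X_i$ is closed. Unless another is specified, the label is the
dimension. A stratified homotopy equivalence $X'\to X$ is bijective on strata.
We then give $X'$ the pulled back labelling, which the inverse and the
homotopies also preserve.

Choose a triangulation $T$ in which the $X^i$ are subcomplexes and the sets
$X_0\cup\dots\cup X_i$ are full subcomplexes. Sending each vertex to its label
defines a simplicial map $t=(t_0,\dots,t_m):X\to\Delta^m$, and
\begin{equation}\label{eq:strata}
X_i=\{t_i>0,\ t_l=0\text{ for }l>i\}.
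\end{equation}
Put $U_i=\{t_i>0\}$. The group $(0,\infty)^{m+1}$ acts on $X$ by
\emph{rescaling}: multiply the barycentric coordinates with label $i$ by the
$i$-th factor, and renormalize. This action preserves the strata.

\subsection{Good families}
For a family of sets $V_0,\dots,V_m$ and a nonempty set $I$ of labels, write
$V_I=\bigcap_{i\in I}V_i$. A family of open sets $V_i\subset U_i$ is \emph{good}
if every inclusion $V_I\to U_I$ is a stratified homotopy equivalence.

\begin{lemma}\label{lem:good}
Let $\Omega_i$ be an open neighbourhood of $X_i$, for each $i$.
\begin{enumerate}
\item[(a)] There is a good family with $X_i\subset V_i\subset\Omega_i$.
\item[(b)] There is a good family $(O_i)$ covering $X$, with
$\overline{O_i}\subset\Omega_i$, such that each $O_i$ is a union of open
simplices of a subdivision of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $U_i$ put
\[
\rho_i=\frac{t_{i+1}+\dots+t_m}{t_i},\qquad
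\pi_i=\frac{(t_0,\dots,t_i)}{t_0+\dots+t_i}.
\]
Since $t$ is a closed map, there is a continuous positive function
$\varepsilon_i$ of $\pi_i$ such that $V_i=\{\rho_i<\varepsilon_i\}$ lies in
$\Omega_i$. Rescale all coordinates with label greater than $i$ by
\[
1-s+s\min(1,\varepsilon_i/2\rho_i),\qquad 0\le s\le1.
\]
This deforms $U_i$ into $V_i$. For $i\in I$ it preserves $U_I$. For $l\in I$
with $l\le i$ it fixes $\pi_l$ and does not increase $\rho_l$. Hence, if we
impose on $U_I$ the conditions $\rho_i<\varepsilon_i$ in increasing order of
$i\in I$, each successive inclusion is a stratified homotopy equivalence.

(b) For $1=c_0>c_1>\dots>c_m>0$ let
\[
O_i=\{t_i/c_i>t_l/2c_l\text{ for all }l\ne i\}.
\]
These sets are open and polyhedral, and they cover $X$. On $\overline{O_i}$ we
have $t_i\ge c_i/(2m+2)$, and $t_l\le 2c_{i+1}/c_i$ for $l>i$. The part of $X_i$
where $t_i\ge c_i/(2m+2)$ is compact. So, once $c_0,\dots,c_i$ are chosen, any
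sufficiently small $c_{i+1}$ gives $\overline{O_i}\subset\Omega_i$.

The set $O_I$ is the preimage of a convex open subset of $\Delta^m$. That subset
contains the point $b$ whose coordinates are proportional to $c_i$ for $i\in I$
and are zero otherwise. On $U_I$ the motion $t\mapsto(1-s)t+sb$, for
$0\le s\le s_0<1$, is a rescaling. It preserves $O_I$, and it ends in $O_I$ when
$s_0$ is close to $1$.
\end{proof}

The next result is a form of the comparison between links and homotopy links due
to Douteau and Waas \cite{DW}.

\begin{proposition}\label{prop:blocks}
Let $f:X'\to X$ be a stratified homotopy equivalence. There is a cover $(O_i)$
of $X'$ as in Lemma~\ref{lem:good}(b) such that $f(\overline{O_i})\subset U_i$
and every $f:O_I\to U_I$ is a stratified homotopy equivalence.
\end{proposition}

\begin{proof}
Let $g$ be an inverse, with homotopies $H$ from $fg$ and $H'$ from $gf$ to the
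identities. By Lemma~\ref{lem:good}(a) we can choose, in this order, good
families of neighbourhoods $V'$ in $X'$, $V$ in $X$ and $V''$ in $X'$ with
\begin{gather*}
f(V'_i)\subset U_i,\qquad g(V_i)\subset V'_i,\qquad
H(V_i\times[0,1])\subset U_i,\\
f(V''_i)\subset V_i,\qquad H'(V''_i\times[0,1])\subset V'_i.
\end{gather*}
In the sequence
\[
V''_I\xrightarrow{f}V_I\xrightarrow{g}V'_I\xrightarrow{f}U_I
\]
both composites of consecutive arrows are stratified homotopic to inclusions,
and these inclusions are equivalences. So all three arrows are equivalences. Now
apply Lemma~\ref{lem:good}(b) with $\Omega_i=V'_i$.
\end{proof}

\noindent{\bf Remark.} The comparison of $V'_I$ with $U_I$ used only
\eqref{eq:strata} and a stratum preserving action that lifts the rescaling of
$\Delta^m$. Taking $f$ to be the identity, we see that the homotopy types of the
$U_I$ may be computed from any continuous map $t$ with these two properties.

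\subsection{The diagram of fundamental groupoids}\label{sub:diagram}
We regard a finite simplicial complex as a category, with an arrow
$\sigma\to\tau$ when $\tau$ is a face of $\sigma$. An open union $O$ of open
simplices is a full subcategory, whose classifying space is a deformation
retract of $O$. Inverting its arrows gives a model $\Pi O$ of the fundamental
groupoid. All our groupoids have finitely many components.

A \emph{diagram} over a finite complex $K$ is a functor $\cG$ from $K$ to
groupoids. The category $\Gr\cG$ has as objects the pairs $(\sigma,x)$ with
$x\in\cG(\sigma)$. An arrow $(\sigma,x)\to(\tau,y)$, for a face $\tau$ of
$\sigma$, is an arrow $x|\tau\to y$ in $\cG(\tau)$. By Thomason's theorem the
classifying space $B\cG$ of $\Gr\cG$ is the homotopy colimit of the spaces
$B\cG(\sigma)$. A \emph{map of diagrams} consists of a simplicial map $p$ and
functors $\cG(\sigma)\to\cG'(p\sigma)$ natural in $\sigma$. It is an
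\emph{equivalence} if $p$ is the identity and these functors are equivalences.

\begin{definition}
Let $\cG_X$ be the diagram $I\mapsto\Pi U_I$ over $\Delta^m$, and put
$\fB X=B\cG_X$. The map $r:X\to\fB X$ is induced by the functor
$v:T\to\Gr\cG_X$, $v(\sigma)=(t(\sigma),\sigma)$.
\end{definition}

Let $f:X'\to X$ be any continuous map that preserves labels. Take a cover
$(O_i)$ of $X'$ as in Lemma~\ref{lem:good}(b) with
$f(\overline{O_i})\subset U_i$, and a fine subdivision $T''$ of the
triangulation $T'$ of $X'$, adapted to this cover. For $\sigma\in T''$ let
$s(\sigma)$ be the set of all vertices $z$ of $T$ with
$f(\st\sigma)\subset\st z$, where $\st$ denotes the open star. By the Lebesgue
number lemma, if $T''$ is fine enough then $s(\sigma)$ contains a vertex with
label $i$ whenever $\sigma\in O_i$. Thus $s:T''\to T$ is a functor with
$s(O_I)\subset U_I$. It represents $f:O_I\to U_I$, because $s(\sigma)$ is a face
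of the carrier of $f(x)$ for $x\in\sigma$. Let $s_0:T''\to T'$ be the carrier
functor. With $\cG_O(I)=\Pi O_I$ we get maps of diagrams
\begin{equation}\label{eq:zigzag}
\cG_{X'}\xleftarrow{\ \bar s_0\ }\cG_O\xrightarrow{\ \bar s\ }\cG_X .
\end{equation}
The first is an equivalence, and we write $f_\sharp=\bar s\,\bar s_0^{-1}$ for
the induced maps on invariants of diagrams. Define $w:T''\to\Gr\cG_O$ by
$w(\sigma)=(I(\sigma),\sigma)$, where $I(\sigma)=\{i:\sigma\in O_i\}$. The
inclusion $I(\sigma)\subset t(s\sigma)$ and its analogue for $s_0$ give natural
transformations
\begin{equation}\label{eq:nat}
v\,s\Longrightarrow\bar s\,w,\qquad v's_0\Longrightarrow\bar s_0\,w .
\end{equation}
In particular $rf\simeq f_\sharp r'$. If $f$ is a stratified homotopy
equivalence we take the cover of Proposition~\ref{prop:blocks}, and then
$\bar s$ is an equivalence too. So $r:X\to\fB X$ depends neither on $T$ nor on
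the choice of $X$ in its stratified homotopy type.

\section{The $L$-theory of a diagram of groupoids}\label{sec:L}

\subsection{Duality}
Fix $k=\bbQ$ or $\bbR$; in Theorem~\ref{thm:main} we take $k=\bbQ$. All colimits
and Kan extensions are derived. A \emph{module} over a small category $J$ is a
functor from $J$ to the derived $\infty$-category of $k$. The category
$\Perf(J)$ of perfect modules is the thick subcategory generated by the free
modules $P_a=k[J(a,-)]$. Put
\[
\beta(M,N)=\colim_J M\otimes N .
\]
A \emph{$d$-dimensional form} on $M$ is a symmetric class $q\in H_d\beta(M,M)$.
For a functor $u:J\to J'$ the restriction $u^*$ is symmetric monoidal. Its left
adjoint $u_!$ therefore comes with maps $\beta(M,N)\to\beta(u_!M,u_!N)$,
coherently in $u$, and so it transports forms.

Suppose that $\beta(M,-)\simeq\hom(DM,-)$ for a duality $D$ on $\Perf(J)$. Then
$\Perf(J)^{\mathrm{op}}$ with the functor $\beta(M,M)^{hC_2}$ is a Poincar\'e
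category in the sense of Lurie and \cite{CDH1}. We use the following facts from
\cite[\S\S1.1--1.2, \S4.4]{CDH2}. Such a category has an $L$-spectrum $\bbL(J)$,
functorial for duality preserving functors. Since $2$ is invertible, a
nondegenerate $d$-dimensional form has a class in $\pi_d\bbL(J)$. Finally,
$L$-theory takes split Poincar\'e--Verdier sequences to cofibre sequences, and
it vanishes on metabolic categories.

\begin{lemma}\label{lem:duality}
For every diagram $\cG$ the category $\Perf(\Gr\cG)$ has such a duality. If a
functor $u:\Gr\cG\to\Gr\cG'$ covers a simplicial map $p$, then $u_!$ preserves
the duality.
\end{lemma}

\begin{proof}
Let $a=(\sigma,x)$, and let $\bar\sigma$ be the complex of faces of $\sigma$.
The functor $\iota_a(\tau)=(\tau,x|\tau)$ identifies $\bar\sigma$, up to
equivalence, with the category of objects under $a$. Hence
\[
\beta(P_a,N)\simeq\colim_{\bar\sigma}\iota_a^*N .
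\]
This is a finite colimit of evaluation functors, so it is corepresented by a
finite limit of free modules. Thus $DM$ exists and is perfect for all perfect
$M$.

The map $\beta(P_a,u^*N)\to\beta(u_!P_a,N)$ compares colimits along the functor
$\bar\sigma\to\overline{p\sigma}$. That functor has the left adjoint
$\tau'\mapsto\sigma\cap p^{-1}\tau'$, so it is cofinal and the map is an
equivalence. By adjunction, $u_!D\simeq Du_!$.

Apply this to $u=\iota_a$. Since $P_a$ is in the image of $\iota_{a!}$,
biduality for $P_a$ follows from biduality on $\Perf(\bar\sigma)$. The latter is
Verdier biduality on a simplex \cite[\S6.6]{CDH1}; see also
Section~\ref{sec:sig}.
\end{proof}

Write $\bbL(\cG)=\bbL(\Gr\cG)$. A group $G$ is a diagram over a point, and
$\pi_*\bbL(G)$ is the projective $L$-theory of $kG$. A complex $K$ is the
category $\Gr\cG$ of the trivial diagram over $K$.

\subsection{Assembly}
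For constant diagrams the next result is due to Ranicki \cite[\S14]{Ra}. It also
belongs to the circle of results on oplax colimits of Poincar\'e categories due
to Levin, Nocera and Saunier. We prove the case that we need.

\begin{proposition}\label{prop:colim}
There is an equivalence $\bbL(\cG)\simeq\colim_{\sigma\in K}\bbL(\cG(\sigma))$,
natural for maps of diagrams.
\end{proposition}

\begin{proof}
Let $K_0\subset K$ be a subcomplex. Let $J_0$ be the part of $\Gr\cG$ over $K_0$
and let $J_1$ be the rest. No arrow leads from $J_0$ to $J_1$. So left Kan
extension from $J_0$ is extension by zero, and it identifies $\Perf(J_0)$ with
the kernel of the restriction $\Perf(\Gr\cG)\to\Perf(J_1)$. This restriction has
fully faithful left and right adjoints. The right adjoint is extension by zero.
It preserves perfect modules, because it sends $P_a$ to $\iota_{a!}$ of the
module equal to $k$ on the faces outside $K_0$ and to $0$ on the others. We thus
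have a split Poincar\'e--Verdier sequence. The cofibre of
$\bbL(\cG|K_0)\to\bbL(\cG)$ is the $L$-spectrum of $\Perf(J_1)$, with the
pairing $\beta$ evaluated on extensions by zero. We need two cases.

(i) If $K\setminus K_0$ is one simplex $\sigma$, the pairing is that of
$\cG(\sigma)$ shifted by $\dim\sigma$. The cofibre is
$\Sigma^{\dim\sigma}\bbL(\cG(\sigma))$.

(ii) Suppose that $\cG$ is constant with value $G$, and that $K_0$ arises by
collapsing a simplex $\sigma$ from a free face $\tau$. Then $\Perf(J_1)$
consists of the arrows $M_\sigma\to M_\tau$ in $\Perf(G)$, and the pairing is a
shift of the fibre of $\beta(M_\sigma,N_\sigma)\to\beta(M_\tau,N_\tau)$. This is
a metabolic category, so the cofibre vanishes.

Write $(K,G)$ for a constant diagram. By (ii),
$\bbL(\bar\tau,G)\to\bbL(G)$ is an equivalence for every simplex $\tau$.
Consider the poset of pairs $\tau\subset\sigma$ in $K$, with
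$(\tau,\sigma)\le(\tau',\sigma')$ when
$\tau\subset\tau'\subset\sigma'\subset\sigma$. There are natural maps
\[
\colim_{\sigma}\bbL(\cG(\sigma))\longleftarrow
\colim_{\tau\subset\sigma}\bbL(\bar\tau,\cG(\sigma))\longrightarrow\bbL(\cG).
\]
The projection $(\tau,\sigma)\mapsto\sigma$ is cofinal, since its comma
categories are subdivisions of simplices. So the left map is an equivalence.

For the right map we use induction on $\dim K$ and on the number of simplices.
Let $\sigma$ have maximal dimension, and put $K_0=K\setminus\{\sigma\}$. Both
sides take the square
\[
\begin{array}{ccc}
(\partial\sigma,\cG(\sigma))&\longrightarrow&(\bar\sigma,\cG(\sigma))\\
\downarrow&&\downarrow\\
\cG|K_0&\longrightarrow&\cG
\end{array}
\]
to a pushout. For the colimit this is the attachment of a cell, and for $\bbL$
it follows from (i). The assertion holds in the left column by induction. It
holds for $(\bar\sigma,\cG(\sigma))$ because on both sides this diagram may be
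replaced by a vertex. Hence it holds for $\cG$.
\end{proof}

For a groupoid $G$, the functors $\pt\to G$ define the usual assembly map
\[
a_G:BG_+\wedge\bbL(\pt)\to\bbL(G).
\]
Taking the colimit over a diagram and using Proposition~\ref{prop:colim}, we
obtain a natural map
\[
A_\cG:B\cG_+\wedge\bbL(\pt)\longrightarrow\bbL(\cG).
\]
It is an equivalence if all the groupoids are contractible. We put
$A_X=A_{\cG_X}$. The group $\pi_d\bbL(\pt)\otimes\bbQ$ is $\bbQ$, by the
signature, if $4\mid d$, and it is zero otherwise. So for any space $Z$
\begin{equation}\label{eq:split}
\pi_d(Z_+\wedge\bbL(\pt))\otimes\bbQ=\bigoplus_{j\equiv d\ (4)}H_j(Z;\bbQ).
\end{equation}

\begin{definition}
Let $\cN_j(\cG)\subset H_j(B\cG;\bbQ)$ be the span of the degree $j$ components
of the elements in the kernel of $\pi_*A_\cG\otimes\bbQ$.
\end{definition}

These subspaces are preserved by maps of diagrams, and they vanish if $A_\cG$ is
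rationally injective. By the Shaneson--Ranicki splitting, the natural assembly
map $S^1_+\wedge\bbL(G)\to\bbL(G\times\bbZ)$ is a rational equivalence; this is
the Farrell--Jones isomorphism for $\bbZ$ with coefficients in $kG$ \cite{LR}.
So $A_{\cG\times\bbZ}$ is rationally $S^1_+\wedge A_\cG$, and
\begin{equation}\label{eq:circle}
\cN_{j+1}(\cG\times\bbZ)=\bigl(\cN_j(\cG)\times[S^1]\bigr)\oplus
\bigl(\cN_{j+1}(\cG)\times[\pt]\bigr).
\end{equation}

\section{The symmetric signature and the homology $L$-class}\label{sec:sig}

Let $D(X)$ be the derived category of bounded complexes of sheaves of $k$-vector
spaces whose cohomology sheaves are locally constant of finite rank on the
strata. It is closed under tensor products and under the Verdier dual $\bbD$
\cite[V]{Bo}. As $X$ is compact,
\begin{equation}\label{eq:verdier}
\Hom(G,\bbD F[-d])=H^d(X;G\otimes F)^* .
\end{equation}
A \emph{self-dual complex of dimension $d$} is an object $F$ of $D(X)$ with a
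symmetric functional $q$ on $H^d(X;F\otimes F)$ that corresponds to an
isomorphism $F\to\bbD F[-d]$. On an oriented Witt space the intersection complex
$\IC_X$, normalized to be $\bbQ$ on $X_\reg$, is self-dual of dimension $n$. Its
functional is the unique one that restricts on $H^n_c(X_\reg;\bbQ)$ to
evaluation on the fundamental class \cite{GM}, \cite[V.9]{Bo}.

Thom's construction assigns to a self-dual complex classes
$L_j(F)\in H_j(X;\bbQ)$, which vanish unless $j\equiv d$ mod $4$ \cite{CS,Wo}.
For a Witt space, $L_*(\IC_X)=L_*(X)$. We need two properties, both contained in
the construction. The signs in them depend only on $d$ and $j$.
\begin{enumerate}
\item[(L1)] Let $g:X\to S^j$ be simplicial, let $u$ be the generator of
$H^j(S^j)$, and let $y$ be interior to a $j$-simplex. Then
$\langle g^*u,L_j(F)\rangle=\pm\sign(F|g^{-1}y)$.
\item[(L2)] The component of $L_{j+1}(F\boxtimes k_{S^1})$ in
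$H_j(X)\otimes H_1(S^1)$ is $\pm L_j(F)\times[S^1]$.
\end{enumerate}

Define a perfect module over $T$ by $C(\sigma)=R\Gamma(\st\sigma;F)^*$.
Complexes constructible for a triangulation are equivalent to diagrams of their
sections over open stars \cite[\S8.1]{KS}. In particular
$\colim_O C=R\Gamma(O;F)^*$ for each open union $O$ of open simplices, and
$\beta(C,C)=R\Gamma(X;F\otimes F)^*$. By \eqref{eq:verdier}, which holds for all
such complexes, the duality $D$ on $\Perf(T)$ corresponds to $\bbD$. So $q$ is a
nondegenerate form on $C$.

\begin{definition}
Let $\ell(F)\in\pi_d(X_+\wedge\bbL(\pt))\cong\pi_d\bbL(T)$ be the class of
$(C,q)$. The \emph{symmetric signature} $\Sig(F)\in\pi_d\bbL(\cG_X)$ is the
class of $v_!(C,q)$.
\end{definition}

The form $v_!(C,q)$ is nondegenerate by Lemma~\ref{lem:duality}.

\begin{lemma}\label{lem:assembles}
We have $A_X(r_*\ell(F))=\Sig(F)$.
\end{lemma}

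\begin{proof}
The diagram $\sigma\mapsto\Pi(\st\sigma)$ over $T$ consists of contractible
groupoids. It maps by an equivalence to the trivial diagram, and it maps to
$\cG_X$ over $t$. The functor $\sigma\mapsto(\sigma,\sigma)$ is inverse to the
first map, and its composite with the second is $v$. Now use the naturality of
$A$.
\end{proof}

Let $\ell_j(F)$ be the components of $\ell(F)$ under \eqref{eq:split}.

\begin{lemma}\label{lem:thom}
Let $d$ be odd and $j\equiv d$ mod $4$. There is a nonzero constant $c$,
depending only on $k$, $d$ and $j$, such that $\ell_j(F)=c\,L_j(F)$ whenever $T$
is a sufficiently high barycentric subdivision of a given triangulation.
\end{lemma}

\begin{proof}
Fix a triangulation $S$ of $S^j$ and a $j$-simplex $\tau$. Case (i) in the proof
of Proposition~\ref{prop:colim} and the signature give a functional
\[
\pi_d\bbL(S)\otimes\bbQ\longrightarrow\pi_{d-j}\bbL(\pt)\otimes\bbQ=\bbQ .
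\]
Its kernel is the image of $\pi_d\bbL(S\setminus\{\tau\})\otimes\bbQ$, and
$S\setminus\{\tau\}$ is contractible. So the functional is a nonzero multiple of
the projection onto $H_j(S^j;\bbQ)$.

Let $g:T\to S$ be simplicial. The preimage of the interior $\tau^\circ$ is a
product $\tau^\circ\times g^{-1}y$, compatibly with the simplices of $T$. Hence
$(g_!C)(\tau)=R\Gamma(g^{-1}y;F)^*$, and the form induced on this complex is
\[
H^{d-j}(g^{-1}y;F\otimes F)\cong H^d_c(g^{-1}\tau^\circ;F\otimes F)
\longrightarrow H^d(X;F\otimes F)\xrightarrow{\ q\ }k .
\]
This is the form of $F|g^{-1}y$. By (L1),
$\langle g^*u,\ell_j(F)\rangle=c\langle g^*u,L_j(F)\rangle$ with $c$ as stated.
Since $j$ is odd, $H^j(X;\bbQ)$ is spanned by the classes $g^*u$ of finitely
many continuous maps $X\to S^j$ \cite[Ch.~V]{Se}. After enough subdivisions all
of these have simplicial approximations.
\end{proof}

\section{Stratified homotopy invariance of the symmetric signature}

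\begin{lemma}\label{lem:sheaves}
Let $f:X'\to X$ be a stratified homotopy equivalence.
\begin{enumerate}
\item[(a)] The functor $f^*:D(X)\to D(X')$ is an equivalence, and
$H^*(X;G)\to H^*(X';f^*G)$ is bijective for all $G\in D(X)$. The same holds for
open subsets of stratified spaces and for their covering spaces.
\item[(b)] If $(F,q)$ is self-dual, so is $f^*F$ with the functional $q'$
determined by $q'\circ f^*=q$.
\item[(c)] If $X$ and $X'$ are oriented Witt spaces and $f$ preserves
orientation, then $f^*\IC_X\cong\IC_{X'}$ as self-dual complexes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $H$ is a stratified homotopy, the cohomology sheaves of $H^*G$ are
constant along the intervals. So $H^*G$ is pulled back along the projection
\cite[Prop.~2.7.8]{KS}, and $H_0^*G\cong H_1^*G$ naturally in $G$. Thus $f^*$ is
an equivalence. For the statement on cohomology use $H^i(X;G)=\Hom(k,G[i])$.

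(b) By \eqref{eq:verdier} and the Yoneda lemma, $q$ is nondegenerate exactly
when it induces bijections $\Hom(G,F)\to H^d(X;G\otimes F)^*$ for all
$G\in D(X)$. By (a), this condition passes to $q'$.

(c) The complex $f^*\IC_X$ is $\bbQ$ on $X'_\reg$. It satisfies the stalk
conditions for the lower middle perversity, because $f$ preserves codimension.
By (b) it satisfies the dual costalk conditions. So it is $\IC_{X'}$, by the
axioms of \cite{GM}. Since $f_*[X']=[X]$, the restriction of $q'$ to
$H^n_c(X'_\reg;\bbQ)$ is evaluation on $[X']$.
\end{proof}

\begin{proposition}\label{prop:inv}
If $f:X'\to X$ is a stratified homotopy equivalence and $F$ is a self-dual
complex on $X$, then $f_\sharp\Sig(f^*F)=\Sig(F)$.
\end{proposition}

\begin{proof}
We use the notation of \S\ref{sub:diagram}, with the cover of
Proposition~\ref{prop:blocks}. Let $(C',q')$ and $(C'',q')$ be the modules with
forms defined by $f^*F$ over $T'$ and $T''$. Both maps in \eqref{eq:zigzag} are
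equivalences. So it suffices to construct isometries
\[
\bar s_!\,w_!(C'',q')\simeq v_!(C,q),\qquad
\bar s_{0!}\,w_!(C'',q')\simeq v'_!(C',q').
\]

Since $f(\st\sigma)\subset\st s(\sigma)$, pullback of sections dualizes to a map
$C''\to s^*C$. Put $P=v_!C$. With the unit and \eqref{eq:nat} we get
\[
C''\longrightarrow s^*C\longrightarrow(vs)^*P\longrightarrow(\bar sw)^*P,
\]
and hence a map $\theta:\bar s_!w_!C''\to P$.

The map $\beta(C'',C'')\to\beta(C,C)$ is dual to $f^*$, so it sends $q'$ to $q$.
The transformation $vs\Rightarrow\bar sw$ commutes with the canonical maps to
the colimit of $P\otimes P$. Therefore $\theta$ carries the form
$\bar s_!w_!q'$ to $v_!q$.

It remains to see that $\theta$ is an equivalence. For an object $(I,x)$ of
$\Gr\cG_O$, the comma category of $w$ over $(I,x)$ consists of the simplices
$\sigma\in O_I$ together with an arrow $\sigma\to x$ in $\Pi O_I$. These are the
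simplices of the universal cover $\widetilde O_I$ of the component of $x$. Hence
\[
(w_!C'')(I,x)^*\simeq R\Gamma(\widetilde O_I;f^*F),\qquad
P(I,sx)^*\simeq R\Gamma(\widetilde U_I;F).
\]
Under these identifications the dual of $\theta$ is pullback along the lift
$\widetilde O_I\to\widetilde U_I$ of $f$. The lift is a stratified homotopy
equivalence, so $\theta$ is an equivalence by Lemma~\ref{lem:sheaves}(a).

The second isometry is obtained in the same way from the identity map of $X'$,
using that $(O_i)$ is good.
\end{proof}

\section{The assembly map and the invariance of higher signatures}

\subsection{The variation of the $L$-class}
The following theorem needs no assumption on the groups.

\begin{theorem}\label{thm:var}
Let $X$ be a labelled stratified space, $F$ a self-dual complex on $X$, and
$f:X'\to X$ a stratified homotopy equivalence. Then, for all $j$,
\[
r_*\bigl(L_j(F)-f_*L_j(f^*F)\bigr)\in\cN_j(\cG_X).
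\]
\end{theorem}

\begin{proof}
Suppose first that $d$ is odd. Choose a subdivision $T_1$ of $T$ and a
triangulation $T'$ of $X'$ for which Lemma~\ref{lem:thom} holds, and use them to
compute $\ell(F)$ and $\ell(f^*F)$. By Lemma~\ref{lem:assembles},
Proposition~\ref{prop:inv} and the homotopy $rf\simeq f_\sharp r'$,
\[
A_X\bigl(r_*f_*\ell(f^*F)\bigr)=f_\sharp\Sig(f^*F)=\Sig(F).
\]
The same argument for the identity map $(X,T_1)\to(X,T)$ gives
$A_X(r_*\ell(F))=\Sig(F)$. So $r_*(\ell(F)-f_*\ell(f^*F))$ is in the kernel of
$A_X$. By Lemma~\ref{lem:thom}, its degree $j$ component is a nonzero multiple
of the class in question.

If $d$ is even we cross with a circle, a device also used in \cite{ALMP}. Label
$X\times S^1$ through the first factor, and triangulate it so that both
projections are simplicial. Its sets $U_I$ are then the products
$U_I\times S^1$. So its diagram is equivalent to $\cG_X\times\bbZ$, and its
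reference map is $r\times\mathrm{id}$. Apply the odd case to
$F\boxtimes k_{S^1}$ and $f\times\mathrm{id}$, and conclude by (L2) and
\eqref{eq:circle}.
\end{proof}

\begin{corollary}\label{cor:witt}
Let $f:X'\to X$ be an orientation preserving stratified homotopy equivalence of
Witt spaces. Let $\cG_X\to\cG$ be a map of diagrams, and suppose that
$\alpha\in H^j(B\cG;\bbQ)$ vanishes on $\cN_j(\cG)$. Then $\alpha$ takes the same
value on the images of $L_j(X)$ and of $L_j(X')$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:var} to $\IC_X$, and use Lemma~\ref{lem:sheaves}(c).
\end{proof}

\noindent{\bf Remark.} With $k=\bbR$ the corollary holds for Banagl's non-Witt
spaces, and so for Cheeger spaces \cite{ABLMP}. Their $L$-class is $L_*(F)$ for
any self-dual complex $F$ which extends the oriented constant sheaf of $X_\reg$,
vanishes in negative degrees, and satisfies the upper middle stalk condition
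\cite{Ba}. By Lemma~\ref{lem:sheaves}(b), $f^*F$ is again such a complex.

\subsection{Rational injectivity}
For a group $G$ let
\[
\mu_G:H^G_*(\underline EG;\bbL)\longrightarrow L_*(kG)
\]
be the assembly map for the family of finite subgroups \cite{DL}. The
$L$-theoretic Farrell--Jones conjecture implies that $\mu_G$ is bijective after
inverting $2$, for any decoration \cite[\S2]{LR}. The conjecture is known for
hyperbolic and CAT(0) groups \cite{BL}, virtually solvable groups \cite{Weg},
lattices in almost connected Lie groups \cite{KLR}, mapping class groups
\cite{BB}, and all their subgroups.

Injectivity does not pass to homotopy colimits. What makes the next proof work
is a splitting that is natural for all homomorphisms, including those that kill
torsion.

\begin{theorem}\label{thm:FJ}
Let $\cG$ be a diagram. Suppose that, for each automorphism group $G$ in
$\cG(\sigma)$, the map $\mu_G\otimes\bbQ$ is injective if $\sigma$ is a vertex
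and bijective otherwise. Then $A_\cG$ is rationally injective.
\end{theorem}

\begin{proof}
We rationalize all spectra. For a groupoid $G$ put
\[
\bbL_\fin(G)=\colim_{H\to G}\bbL(H),
\]
where the colimit is over the $(2,1)$-category of finite groups $H$ with an
arbitrary functor to $G$. This is functorial in $G$, and $a_G$ factors naturally
as
\[
BG_+\wedge\bbL(\pt)\xrightarrow{\ \kappa\ }\bbL_\fin(G)
\xrightarrow{\ \mu\ }\bbL(G).
\]
Passing to the image is left adjoint to the inclusion of the faithful functors
$H\to G$, so these are cofinal. For a group $G$ they form the orbit category of
the finite subgroups. Thus $\mu$ is the sum of the maps $\mu_G$ over the
components.

By transitivity of Kan extensions, $\kappa$ is the colimit of the maps $a_H$.
The projections $H\to\pt$ give a natural map
\[
\bbL_\fin(G)\longrightarrow\colim_{H\to G}\bbL(\pt).
\]
Its composite with $\kappa$ is an equivalence, since each $BH$ is rationally
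acyclic. So $\kappa$ has a natural retraction, and its colimit over the diagram
is split injective.

Let $Q(\sigma)$ be the cofibre of $\mu$ for $\cG(\sigma)$. It vanishes unless
$\sigma$ is a vertex. So $\colim Q$ is the sum of the $Q(z)$ over the vertices
$z$. Each map $\bbL(\cG(z))\to Q(z)$ is onto on homotopy groups, by the
injectivity hypothesis. Hence so is $\bbL(\cG)\to\colim Q$. By the long exact
sequence, the colimit of the maps $\mu$ is injective on homotopy groups.
\end{proof}

Any diagram $\cG_X$ maps to the diagram in which all groups are abelianized.
Corollary~\ref{cor:witt} and Theorem~\ref{thm:FJ} therefore give stratified
homotopy invariants of every Witt space, with no hypothesis at all. We record
two further consequences.

\begin{corollary}\label{cor:const}
A finitely presented group $\Gamma$ satisfies the classical Novikov conjecture
if and only if, for every oriented Witt space $X$ with a map to $B\Gamma$, the
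image of $L_*(X)$ in $H_*(B\Gamma;\bbQ)$ is a stratified homotopy invariant.
\end{corollary}

\begin{proof}
The Novikov conjecture for $\Gamma$ is equivalent to rational injectivity of the
$L$-theory assembly map for $\bbZ\Gamma$ \cite[\S24]{Ra}. The map
$L_*(\bbZ\Gamma)\to L_*(\bbQ\Gamma)$ is bijective after inverting $2$ \cite{LR}.
So the conjecture implies that $a_\Gamma$ is rationally injective. A map
$X\to B\Gamma$ gives a map from $\cG_X$ to the constant diagram
$(\Delta^n,\Gamma)$, whose assembly map is $a_\Gamma$. Now apply
Corollary~\ref{cor:witt}. The converse holds because manifolds are Witt spaces.
\end{proof}

\begin{corollary}\label{cor:toric}
Let $X$ be a projective toric variety, stratified by its orbits. Then
$f_*L_*(X')=L_*(X)$ for every orientation preserving stratified homotopy
equivalence $f:X'\to X$ of Witt spaces.
\end{corollary}

\begin{proof}
The strata have even codimension, so $X$ is a Witt space. The moment map
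presents $X$ as a quotient of the product of a compact torus and a polytope $P$,
in which a fixed subtorus is collapsed over each open face
\cite[\S\S4.1--4.2]{Fu}. Label the barycentre of each $e$-dimensional face by
$2e$. This defines a simplicial map from the barycentric subdivision of $P$ to
$\Delta^n$, and rescaling lifts from $P$ to $X$. By the remark after
Proposition~\ref{prop:blocks}, we may compute the $U_I$ from the composite
$X\to P\to\Delta^n$.

A component of $U_I$ is then the preimage of the open star of a simplex of $P$.
The linear contraction of that star to the barycentre of the simplex lifts to a
deformation onto one fibre, which is a torus. So all components are aspherical,
with free abelian fundamental groups. Hence $r$ is a homotopy equivalence, and
Theorem~\ref{thm:FJ} and Corollary~\ref{cor:witt} apply.
\end{proof}

\section{Universally invariant classes}

We now show that $\fB X$ cannot be improved.

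\begin{theorem}\label{thm:converse}
Let $X$ be a stratified space, and suppose that $\alpha\in H^j(X;\bbQ)$ is not
in the image of $r^*$. Then there are Whitney stratified closed oriented smooth
manifolds $Y$ and $Y'$, an orientation preserving stratified homotopy
equivalence $f:Y'\to Y$, and a map $h:Y\to X$ sending strata into strata, such
that
\[
\langle h^*\alpha,\ f_*L_j(Y')-L_j(Y)\rangle\ne0 .
\]
\end{theorem}

\begin{proof}
Let $E_I\subset U_I$ be the classifying space of the category $U_I$, viewed as a
subcomplex of the barycentric subdivision of $X$. Let $E^+_I=B\Pi U_I$. Form the
homotopy colimits
\[
E=\coprod_IE_I\times\Delta^I/\!\sim\ ,\qquad
E^+=\coprod_IE^+_I\times\Delta^I/\!\sim .
\]
The projection $E\to X$ is a homotopy equivalence, and $E\to E^+$ represents
$r$. In this proof $t$ denotes the second coordinate on $E$ and $E^+$, with
values in $\Delta^n$. Let $D_I\subset\Delta^n$ be the dual cell on which
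$t_i=\max_lt_l$ for all $i\in I$. Its preimages retract onto $E_I$ and $E_I^+$.
Rescaling $t$ moves points in all directions normal to $D_I$, so maps from
manifolds to $E$ or $E^+$ can be made transverse to the dual cells.

\emph{Step 1: a bounding manifold.} Choose $y\in H_j(X;\bbQ)$ with $r_*y=0$ and
$\langle\alpha,y\rangle\neq0$. Framed bordism agrees rationally with homology.
So a nonzero multiple of $y$ is represented by a closed oriented smooth manifold
$Y^0\to E$ which bounds a compact oriented manifold $W^0\to E^+$. Choose $p$
with $4p\ge n+6$. Put $(W,Y)=(W^0,Y^0)\times S^{4p}$, and let $c:W\to S^{4p}$ be
the projection. If $u$ generates $H^{4p}(S^{4p})$, then
\[
\nu=\langle\alpha\cup c^*u,[Y]\rangle\ne0 .
\]
This number depends only on the bordism class of $Y$ over $E\times S^{4p}$. By
transversality we arrange that the preimages $W_I$ and $Y_I$ of $D_I$ are
manifolds with corners, of codimension $|I|-1$, with trivial normal bundles.
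Their dimensions are at least $6$.

\emph{Step 2: fundamental groups.} We modify $(W,Y)$ so that $Y_I\to E_I^+$ and
$W_I\to E_I^+$ induce equivalences of fundamental groupoids. Proceed by
decreasing induction on $|I|$. Attach handles of index at most $2$ along the
interior of $Y_I$, over $E_I$, and add their trace to $W_I$. Then do the same
kind of surgery in the interior of $W_I$, over $E_I^+$. Handles of index $0$ and
$1$ make the map bijective on components and onto on fundamental groups. Handles
of index $2$ kill the kernels. Finitely many suffice because the groups of $E_I$
are finitely presented, and the attaching circles have trivial normal bundles by
orientability. Each handle is thickened by the normal disc of $D_I$, so only the
pieces indexed by subsets of $I$ change. The map $c$ extends over the handles,
and $\nu$ does not change. Now each inclusion $Y_I\to W_I$ induces an
equivalence of fundamental groupoids.

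\emph{Step 3: the homotopy equivalence.} Choose a map $S^{4p}\to G/O$ whose
vector bundle has nonzero $p$-th Pontryagin class. Its composite with $c$
determines a degree one normal map $(W',Y')\to(W,Y)$, which we make transverse
to all the pieces. Wall's $\pi$--$\pi$ theorem \cite[Theorem~3.3]{Wa} concerns a
normal map to a manifold triad of dimension at least $6$ which is already a
homotopy equivalence over one part of the boundary. If the other part has the
same fundamental groupoid as the manifold, the map is normally cobordant,
relative to the first part, to a homotopy equivalence of triads. Apply this by
decreasing induction on $|I|$ to
\[
\Bigl(W_I;\ \bigcup_{I'\supsetneq I}W_{I'},\ Y_I\Bigr),
\]
extending each normal cobordism to $W'$ through a product neighbourhood. We
obtain a transverse map $f:Y'\to Y$, with the given normal invariant, which is a
homotopy equivalence over every $Y_I$.

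Stratify $Y$ by the components of the interiors of the $Y_I$, and $Y'$ by their
preimages. Then $f$ is a homotopy equivalence on each stratum. Every nonempty
homotopy link of two strata fibres over the smaller stratum with contractible
fibre, so $f$ is also a homotopy equivalence on homotopy links. By Miller's
theorem \cite[Theorem~6.3]{Mi}, a map of homotopically stratified spaces with
these two properties is a stratified homotopy equivalence.

Stably $TY'=f^*(TY\oplus\xi)$, where $\xi$ is pulled back by $c$ and has total
$L$-class $1+a\,c^*u$ with $a\neq0$. Since $\dim Y=j+4p$,
\[
f_*L_j(Y')-L_j(Y)=a\,c^*u\cap[Y].
\]
The class $\alpha$ takes the value $a\nu\ne0$ on this difference.

\emph{Step 4: the map $h$.} It remains to deform $Y\to E\to X$ so that it sends
strata into strata. Let a point of $Y$ have image $(x,t)\in E$. If $t_i>0$ then
$x\in U_i$. In that case let $x_i$ be the point obtained from $x$ by keeping
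only its barycentric coordinates with label $i$ and renormalizing. Put
$e_0=t_0$ and $e_i=\max(0,t_i-\max_{l<i}t_l)$, and define
\[
h=\sum_ie_ix_i\Big/\sum_ie_i .
\]
This is continuous, and it is linearly homotopic to $x$. On the interior of
$Y_I$ the largest $i$ with $e_i>0$ is $\min I$. So $h$ maps this interior into
$X_{\min I}$, and each of its components into a stratum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Farrell--Jones conjecture implies the hypothesis on $A_X$, by
Theorem~\ref{thm:FJ}. Under that hypothesis $\cN_j(\cG_X)=0$ for all $j$.

Let $f:Y'\to Y$ and $h:Y\to X$ be as in the definition of universal invariance.
Label each stratum of $Y$ by the dimension of the stratum of $X$ containing its
image. Then $h$ preserves labels. By Theorem~\ref{thm:var} and
Lemma~\ref{lem:sheaves}(c), the class $\delta=L_j(Y)-f_*L_j(Y')$ maps into
$\cN_j(\cG_Y)$. Applying $h_\sharp$ gives $r_*h_*\delta\in\cN_j(\cG_X)=0$. So
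every class pulled back from $\fB X$ is universally invariant. The case
$h=\mathrm{id}$ is the first assertion. By Theorem~\ref{thm:converse} there are
no other universally invariant classes.
\end{proof}

\section{Epilogue}\label{sec:epi}

We indicate where the items listed in the Introduction have been proved.
\begin{enumerate}
\item The symmetric signature over $\cG_X$ and its invariance:
\emph{Section~\ref{sec:sig} and Proposition~\ref{prop:inv}.}
\item The variation of the $L$-class:
\emph{Theorem~\ref{thm:var}, Corollary~\ref{cor:witt} and the remark after it.}
\item Rational injectivity of $A_X$: \emph{Theorem~\ref{thm:FJ}.}
\item The converse: \emph{Theorem~\ref{thm:converse}.}
\item The classes from $B\Gamma$: \emph{Corollary~\ref{cor:const}.}
\item Toric varieties: \emph{Corollary~\ref{cor:toric}.}
\end{enumerate}

Two limitations remain. First, the converse concerns universal invariance, and
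its proof uses test spaces with strata of codimension one. A single space $X$
can have further invariants; for instance, every class of top degree gives one.

Second, we have not proved the invariance of $r_*L_*(X)$ for arbitrary groups.
Let $M$ be a closed connected oriented manifold of odd dimension. Its suspension
$X$ is a simply connected Witt space, $\fB X$ is the suspension of $B\pi_1M$,
and $L_*(X)$ is the suspension of $L_*(M)$. Homotopy equivalences suspend to
stratified homotopy equivalences. So the invariance for $X$ implies the Novikov
conjecture for $M$, and the case of even dimension would follow by crossing with
a circle.

\end{document}
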